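\documentclass{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=3cm,letterpaper]{geometry}
\usepackage{enumitem}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Cons}{\operatorname{Cons}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Gal}{\operatorname{Gal}}

\newtheorem{question}{Question}
\newtheorem*{answer}{Answer}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{fact}[proposition]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}

\title{Difference equations in sequences over arbitrary fields:\\ Decidability and Undecidability}
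\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all fields, and all integral domains, over which an algorithm can decide whether a finite system of ordinary difference equations has a solution in sequences. They are the finite fields and the algebraically closed fields.

More precisely, we prove the following:
\begin{itemize}
\item over any other integral domain, consistency is undecidable for a suitable finitely generated ring of coefficients, and there is no computable bound on the number of terms that must be inspected;
\item for equations with integer coefficients and a field $k$ of characteristic zero, consistency is decidable if and only if $k$ contains $\overline{\QQ}$;
\item over $\RR$, $\QQ$, $\QQ_p$, $\CC(t)$ and $\FF_p((t))$, consistency is $\Sigma^1_1$-complete.
\end{itemize}
The proof finds a Diophantine model of a binary stack in every infinite field that is not algebraically closed. In the hardest case, the stack comes from the polynomial Szemer\'edi theorem.
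\end{abstract}

\section{Introduction}

Let $k$ be a field. A system of algebraic difference equations over $k$ is a finite list of polynomial relations between consecutive terms of several unknown sequences. Geometrically it is a correspondence on an affine variety, and a solution in $k^\NN$ is an infinite orbit of $k$-rational points. Deciding whether a solution exists is the analogue of Hilbert's tenth problem for the ring $k^\NN$ with the shift.

Over a finite field, this amounts to looking for a cycle in a finite graph. Over an infinite field, the full first-order theory of $k^\NN$ with the shift is undecidable, by a result of Hrushovski and Point~\cite{HrPo}. Nevertheless, Ovchinnikov, Pogudin, and Scanlon~\cite{OPS} showed that consistency is decidable when $k$ is algebraically closed. They gave an explicit number $B$ such that the system has a solution as soon as it can be satisfied for $B$ consecutive steps.

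Pogudin, Scanlon, and Wibmer~\cite{PSW} examined the limits of this algorithm. Their Question~3 concerns fields that are not algebraically closed, and they proved undecidability for the subfields of $\RR$~\cite[Theorem~3.6]{PSW}. The argument uses the archimedean order to force a sequence to vanish infinitely often, and then encodes Diophantine equations over $\ZZ$. It does not apply to $p$-adic fields, separably closed fields, pseudofinite fields, or non-archimedean real closed fields. Many of these fields have a decidable theory, and the first-order theory of a pseudofinite field defines neither an order nor a nontrivial valuation. It is therefore natural to ask whether the algorithm of~\cite{OPS} extends to some of them.

We answer the following questions for all fields at once.

\begin{question}[subfields of $\RR$ $\to$ arbitrary fields]
Over which fields, or integral domains, is consistency of difference equations in sequences decidable?
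\end{question}

\begin{answer}
Only over finite fields and algebraically closed fields (Theorem~\ref{thm:main}).
\end{answer}

\noindent
The same two classes are the only ones with a computable bound $B$ as above. Thus the effective Nullstellensatz of~\cite{OPS} characterizes the algebraically closed fields among all infinite domains. This parallels Macintyre's theorem that an infinite $\omega$-stable field is algebraically closed~\cite{Mac}. We use no information about Hilbert's tenth problem over the ground field.

\begin{question}[integer coefficients]
Over which fields of characteristic zero is consistency decidable for equations with coefficients in $\ZZ$?
\end{question}

\begin{answer}
Exactly over the fields containing $\overline{\QQ}$ (Theorem~\ref{thm:integers}).
\end{answer}

\begin{question}[degree of unsolvability]
Over the classical fields, such as $\RR$, $\QQ$, $\QQ_p$ and $\CC(t)$, is consistency at least an arithmetical property of the system?
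\end{question}

\begin{answer}
No, it is $\Sigma^1_1$-complete (Theorem~\ref{thm:dichotomy} and Corollary~\ref{cor:examples}).
\end{answer}

One difficulty is that equations hold at every index, so they cannot prescribe an initial state for a computation. An inequation can do this, which is why adding one makes the problem undecidable already over $\CC$~\cite[Theorem~3.7]{PSW}. We use instead Hooper's theorem~\cite{Hooper}, which concerns runs of a Turing machine from arbitrary configurations. Storing the tape in two numbers is a familiar device for piecewise affine maps over $\RR$, see~\cite{Moore,BBKPT}. Our task is to find a replacement for the digits of a real number in an arbitrary field.

As in Macintyre's proof, we pass to a finite extension $L$ that has a Kummer or Artin--Schreier extension. Usually the cosets of the $p$th powers then supply digits directly. This fails when all these cosets are represented by roots of unity. In that case we need a single element at which many prescribed polynomials take values in prescribed cosets. Over a large (ample) field such an element exists because the cosets are \'etale-open, as in the work of Johnson, Tran, Walsberg, and Ye on stable fields~\cite{JTWY}. We have no such hypothesis on $L$. Our main technical result, Proposition~\ref{prop:character}, produces the required element for an arbitrary character of finite order of a number field or of $\FF_q(t)$.

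\section{Preliminaries}

Throughout, $\NN$ contains $0$, $R$ is an integral domain, and $M$ is either $\NN$ or $\ZZ$.

\subsection{Difference equations and the consistency problem}

The ring $R^M$ carries the shift $\sigma((x_i)_i) = (x_{i+1})_i$, and $R$ is embedded in it as the constant sequences. Let $A \subseteq R$ be a subring. A \emph{system over $A$} is a finite set
\[
F \subset A[\sigma^i(X_1), \ldots, \sigma^i(X_n) \mid i \in \NN].
\]
A \emph{partial solution of length $\ell$} is a common zero over $R$ of $F, \sigma(F), \ldots, \sigma^{\ell-1}(F)$, regarded as ordinary polynomials.

\begin{definition}
Let $A \subseteq R$ be a finitely generated subring. Its elements are presented as integer polynomials in a fixed list of generators.
\begin{itemize}
\item $\Cons(R^M, A)$ is the problem of deciding whether a given system over $A$ has a solution in $R^M$.
\item $R^M$ has an \emph{effective bound over $A$} if there is a computable function $\beta$ such that every system $F$ over $A$ with a partial solution of length $\beta(F)$ has a solution in $R^M$.
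\item $R^M$ is \emph{compact over $A$} if every system over $A$ with partial solutions of all lengths has a solution in $R^M$.
\end{itemize}
\end{definition}

\subsection{Diophantine relations}

A subset of $R^n$ is \emph{Diophantine over $A$} if it is a projection of the zero set of finitely many polynomials with coefficients in $A$. These sets are effectively closed under products, projections, finite intersections and, since $R$ is a domain, finite unions. We code the elements of any finite set by tuples of zeros and ones.

A \emph{path} in a relation $E \subseteq R^n \times R^n$ is a finite or infinite sequence $(x_i)$ with $E(x_i, x_{i+1})$ for all consecutive indices. Suppose that $E(x,x')$ is defined by $\exists w\; f_1(x,x',w) = \cdots = f_s(x,x',w) = 0$, and put
\[
F_E := \{ f_j(\mathbf{X}, \sigma(\mathbf{X}), \mathbf{W}) \mid 1 \leqslant j \leqslant s\}.
\]
Then $F_E$ has a solution in $R^M$ if and only if $E$ has a path indexed by $M$. It has a partial solution of length $\ell$ if and only if $E$ has a path with $\ell$ steps. Conversely, a system of order at most $h \geqslant 1$ corresponds in the same way to a relation between windows of $h$ consecutive terms.

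Let $k$ be a field and $B$ a finite-dimensional commutative $k$-algebra. A basis identifies $B$ with $k^m$, and Diophantine subsets of $B^n$ become Diophantine subsets of $k^{mn}$. The group of units $B^\times$ is Diophantine, and so are the cosets of its subgroup $B^{\times p}$ of $p$th powers.

\subsection{Results used in the proofs}

\begin{fact}[{\cite[Theorems~3.1 and~7.1]{OPS}}]\label{fact:OPS}
Let $k$ be an algebraically closed field and $F$ a system over $k$. There is an explicit number $\beta(F)$, depending only on the number of unknowns and on the orders and degrees of the equations, such that the following are equivalent:
\begin{itemize}
\item $F$ has a solution in some nonzero difference ring containing $k$;
\item $F$ has a partial solution of length $\beta(F)$;
\item $F$ has a solution in $k^M$.
\end{itemize}
\end{fact}

A \emph{configuration} of a Turing machine consists of a state, a head position and an arbitrary two-sided infinite tape. The machine is \emph{immortal} if it runs forever from some configuration. By compactness of the space of tapes, this is equivalent to having runs of every finite length.

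\begin{fact}[Hooper~\cite{Hooper}]\label{fact:Hooper}
It is undecidable whether a given Turing machine is immortal.
\end{fact}

Let $Z$ be $\ZZ$ or $\FF_q[t]$. In the first case put $I_\ell = \{0, \ldots, \ell-1\}$. In the second, let $I_\ell$ be the set of polynomials of degree less than $\ell$. By a \emph{pattern} we mean a finite set $\mathcal{P} \subset \ZZ[X]$ of polynomials with zero constant term such that $0 \in \mathcal{P}$.

\begin{fact}[Polynomial Szemer\'edi theorem~\cite{BL,BLM}]\label{fact:PSZ}
Let $\mathcal{P}$ be a pattern and $\delta > 0$. For all sufficiently large $\ell$, every $S \subseteq I_\ell$ with $|S| \geqslant \delta |I_\ell|$ contains a set $\{j + P(\varepsilon) \mid P \in \mathcal{P}\}$ with $j, \varepsilon \in Z$ and $\varepsilon \neq 0$.
\end{fact}

The cited papers prove this for subsets of $Z$ of positive upper Banach density, and the finite form follows in the usual way. Indeed, the subsets of $Z$ containing no such configuration form a closed translation-invariant subspace of $\{0,1\}^Z$. If there were counterexamples for infinitely many $\ell$, averaging over $I_\ell$ would give an invariant probability measure on this subspace for which $\{S \mid 0 \in S\}$ has measure at least $\delta$. By Fatou's lemma, some member of the subspace would have upper density at least $\delta$.

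\section{Main results}

\subsection{Classification of the decidable cases}

\begin{theorem}\label{thm:main}
For an integral domain $R$, the following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $R$ is a finite field or an algebraically closed field;
\item $\Cons(R^M, A)$ is decidable for every finitely generated subring $A \subseteq R$;
\item $R^M$ has an effective bound over every finitely generated subring $A \subseteq R$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:integers}
Let $k$ be a field of characteristic zero. Then $\Cons(k^M, \ZZ)$ is decidable if and only if $k$ contains $\overline{\QQ}$.
\end{theorem}

\begin{remark}[One equation suffices]
The systems in our proofs have order one. If a field $k$ is not algebraically closed, homogenizing a nonconstant polynomial without roots gives a binary form with only the trivial zero. Using it repeatedly turns any system into a single equation. So over fields, the undecidability statements in both theorems hold for one equation $f(\mathbf{X}, \sigma(\mathbf{X})) = 0$.
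\end{remark}

\begin{remark}[Coefficients]
The example $k = \CC(t)$ shows that one cannot always take $A = \ZZ$ in Theorem~\ref{thm:main}. In positive characteristic, we do not determine the fields for which coefficients from the prime field already give undecidability.
\end{remark}

\subsection{Degree of unsolvability}

\begin{theorem}\label{thm:dichotomy}
Suppose that $R$ is neither a finite field nor an algebraically closed field. There is a finitely generated subring $A_0 \subseteq R$ such that, for every finitely generated subring $A \supseteq A_0$, either $R^M$ is compact over $A$ or $\Cons(R^M, A)$ is $\Sigma^1_1$-hard. If $R$ is a field of characteristic zero not containing $\overline{\QQ}$, one can take $A_0 = \ZZ$.
\end{theorem}

Compactness holds, for example, whenever $R$ is $\aleph_1$-saturated. It fails for the following fields.

\begin{corollary}\label{cor:examples}
The problem $\Cons(k^M, A)$ is $\Sigma^1_1$-hard in each of the following cases:
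\begin{enumerate}[label=(\alph*)]
\item $k \subseteq \RR$ and $A = \ZZ$;
\item $k$ has a valuation with value group $\ZZ$, and $A$ is generated by an element of value $1$.
\end{enumerate}
It is $\Sigma^1_1$-complete for $\RR$, $\QQ$ and $\QQ_p$ with $A = \ZZ$, for $\CC(t)$ with $A = \ZZ[t]$, and for $\FF_p((t))$ with $A = \FF_p[t]$.
\end{corollary}

\section{Proofs}

\subsection{Stacks}

For a binary word $w$ and a digit $d$, we write $dw$ for their concatenation.

\begin{definition}\label{def:stack}
A \emph{stack in $R$ over $A$} is a pair of relations $P_0, P_1 \subseteq R^n \times R^n$, Diophantine over $A$, with the following properties.
\begin{enumerate}[label=(S\arabic*)]
\item There is an equivalence relation $\sim$ on $R^n$ such that $P_d(x,y)$, $P_e(x',y')$ and $y \sim y'$ together imply $d = e$ and $x \sim x'$.
\item For every $N$, there is a map $s \colon \{0,1\}^{\leqslant N} \to R^n$ such that $P_d(s(w), s(dw))$ holds for $d \in \{0,1\}$ and all words $w$ of length less than $N$.
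\end{enumerate}
\end{definition}

We read $P_d(x,y)$ as ``$y$ is obtained by pushing $d$ onto $x$''. The relation $\sim$ need not be definable, and the maps $s$ for different $N$ need not be related.

By (S1), an equivalence class arises by pushing at most one digit onto at most one class. We define the \emph{content} $\kappa(y) \in \{0,1\}^\NN$ by removing digits from the class of $y$ for as long as possible, and padding with zeros if this process stops. Then
\begin{equation}\label{eq:content}
P_d(x,y) \implies \kappa(y) = d\,\kappa(x).
\end{equation}

We will use two constructions of stacks. In both, $B$ is either $R$ itself or, when $R$ is a field, a finite-dimensional commutative $R$-algebra.

\begin{lemma}\label{lem:group}
Let $G$ be the additive or the multiplicative group of $B$, written additively. Let $\varphi$ be an endomorphism of $G$ given by a polynomial, and put $T = \bigcup_n \ker \varphi^n$.
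\begin{enumerate}[label=(\alph*)]
\item If $c \in G \smallsetminus (\varphi(G) + T)$, then the relations $y = \varphi(x) + dc$ on $G$, for $d = 0,1$, form a stack.
\item If $\ker \varphi$ is finite, then the image of $T$ in $G/\varphi(G)$ is finite.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\sim$ be congruence modulo $T$ on $G$, and equality outside $G$. Suppose that $\varphi(x - x') + (d-e)c \in T$. The choice of $c$ forces $d = e$. Then $\varphi(x-x') \in T$, so $x - x' \in T$. This proves (S1). For (S2), put $s(\varnothing) = 0$ and $s(dw) = \varphi(s(w)) + dc$.

(b) For $n \geqslant 1$, the group $T_n = \ker \varphi^n$ is finite, so $|T_n/\varphi(T_n)| = |\ker \varphi|$. The images of the $T_n$ in $G/\varphi(G)$ thus form an increasing chain of groups of bounded order.
\end{proof}

\begin{lemma}\label{lem:pair}
Let $D_0, D_1 \subseteq B$ be disjoint Diophantine sets. Suppose that, for every pattern $\mathcal{P}$, there are $b, \lambda \in B$ and $\varepsilon \in B^\times$ such that
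\begin{equation}\label{eq:pair}
b + \lambda (d + P(\varepsilon)) \in D_d \qquad \text{for all } d \in \{0,1\} \text{ and } P \in \mathcal{P}.
\end{equation}
Then there is a stack, defined with the same coefficients as $D_0$ and $D_1$.
\end{lemma}

\begin{proof}
We work on $B^4$. Let $P_d$ consist of the pairs $\bigl((b,\lambda,\varepsilon,x), (b,\lambda,\varepsilon,y)\bigr)$ such that
\[
\varepsilon \in B^\times, \qquad y = d + \varepsilon x, \qquad b + \lambda y \in D_d.
\]
The second quadruple determines $d$, because $D_0$ and $D_1$ are disjoint. It then determines $x = \varepsilon^{-1}(y-d)$. So (S1) holds with $\sim$ being equality.

For (S2), apply~\eqref{eq:pair} to the pattern of all polynomials $\sum_{i=1}^{N} d_i X^i$ with $d_i \in \{0,1\}$, and put $s(d_0 \ldots d_{m-1}) = (b, \lambda, \varepsilon, \sum_{i<m} d_i \varepsilon^i)$.
\end{proof}

\begin{example}
In $\QQ_p$, Lemma~\ref{lem:group} gives the stack $y = p^d x^2$ on $\QQ_p^\times$, whose content is the binary expansion of the valuation. In $\RR$, the multiplicative group is divisible up to sign, so no power map gives a stack in this way. Here Lemma~\ref{lem:pair} applies with $D_0$ the negative numbers, $D_1$ the positive numbers, $b = -1$, $\lambda = 2$, and $\varepsilon$ small.
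\end{example}

\subsection{From stacks to undecidability}

In this section, $R$ has a stack $(P_0, P_1)$ over a finitely generated subring $A$.

\begin{lemma}\label{lem:simulation}
From a Turing machine $\mathcal{T}$, one can compute a relation $E_{\mathcal{T}}$, Diophantine over $A$, such that for every $\ell$ the relation $E_{\mathcal{T}}$ has a path with $\ell$ steps if and only if $\mathcal{T}$ has a run with $\ell$ steps.
\end{lemma}

\begin{proof}
Code the tape letters by distinct binary words of a common length $r \geqslant 1$. For a letter $a$ with code $d_1 \ldots d_r$, let $P_a(x,y)$ say that $y$ is obtained from $x$ by pushing $d_r, \ldots, d_1$ in turn. This is a Diophantine relation.

We write a configuration as a state together with two infinite words. The first lists the cells to the left of the head. The second lists the remaining cells, starting with the scanned one.

The relation $E_{\mathcal{T}}$ is a union over the instructions of $\mathcal{T}$. Consider an instruction that, in state $q$ reading $a$, writes $b$ and enters state $q'$. It relates $(q,x,y)$ to $(q',x',y')$ under the following condition:
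\begin{itemize}
\item if the head moves right, $P_a(y',y)$ and $P_b(x,x')$ hold;
\item if the head moves left, there are a letter $a'$ and tuples $z,u$ such that $P_a(z,y)$, $P_b(z,u)$, $P_{a'}(x',x)$ and $P_{a'}(u,y')$ hold.
\end{itemize}

Cut $\kappa(x)$ into blocks of length $r$ and decode them, reading every block that is not a code as one fixed letter. Call the resulting infinite word $\hat\kappa(x)$. By~\eqref{eq:content}, $P_a(x,y)$ implies $\hat\kappa(y) = a\,\hat\kappa(x)$. Hence the map $(q,x,y) \mapsto (q, \hat\kappa(x), \hat\kappa(y))$ sends paths of $E_{\mathcal{T}}$ to runs of $\mathcal{T}$.

Conversely, take a run with $\ell$ steps and truncate both initial words to length $\ell$. Each step changes the length of each word by one. So both words are nonempty before each step, and their lengths never exceed $2\ell$. Applying the map $s$ from (S2) with $N = 2\ell r$ to the codes of these words gives a path with $\ell$ steps.
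\end{proof}

\begin{proposition}\label{prop:compact}
$R^M$ has no effective bound over $A$. If $R^M$ is compact over $A$, then $\Cons(R^M, A)$ is undecidable.
\end{proposition}

\begin{proof}
Let $F$ be the system associated with $E_{\mathcal{T}}$. By Lemma~\ref{lem:simulation}, $\mathcal{T}$ is immortal if and only if $F$ has partial solutions of all lengths.

If $\beta$ were an effective bound, $\mathcal{T}$ would be immortal if and only if it had a run with $\beta(F)$ steps. This can be checked by inspecting finitely many finite tapes, contradicting Fact~\ref{fact:Hooper}.

If $R^M$ is compact over $A$, then $\mathcal{T}$ is immortal if and only if $F$ has a solution in $R^M$. Again Fact~\ref{fact:Hooper} applies.
\end{proof}

When compactness fails, a system witnessing the failure can serve as a timer. This extends the use of a decreasing sum of four squares in the proof of~\cite[Theorem~3.6]{PSW}. The link between recurrence conditions and $\Sigma^1_1$-hardness goes back to Harel~\cite{Harel}.

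\begin{proposition}\label{prop:noncompact}
If $R^M$ is not compact over $A$, then $\Cons(R^M, A)$ is $\Sigma^1_1$-hard.
\end{proposition}

\begin{proof}
It is $\Sigma^1_1$-complete to decide whether a computable tree $\mathcal{S} \subseteq \NN^{<\NN}$ has an infinite branch~\cite[Chapter~16]{Rogers}. We reduce this problem to $\Cons(R^M, A)$.

\paragraph{A timer.}
By assumption, some Diophantine relation $E$ has paths of all finite lengths but no path indexed by $M$. From it we obtain a Diophantine relation $U$ and a Diophantine set $I$ such that:
\begin{enumerate}[label=(T\arabic*)]
\item $U$ has paths of every finite length starting in $I$;
\item no infinite path of $U$ starts in $I$;
\item $U$ has no path indexed by $M$.
\end{enumerate}
If $M = \NN$, take $U = E$ and let $I$ be the whole space. If $M = \ZZ$, let $U$ relate $(x,y)$ to $(x',y')$ when $E(x,x')$ and $E(y',y)$ hold, and let $I$ be the diagonal. Then (T1) follows by starting in the middle of a long path of $E$. A violation of (T2) or (T3) would give a path of $E$ indexed by $\ZZ$.

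\paragraph{A counter machine.}
Consider the directed graph on $\NN \sqcup \mathcal{S}$ with edges from $j+1$ to $j$ for $j \in \NN$, from $0$ to the root, and from each node of $\mathcal{S}$ to each of its children. If $\mathcal{S}$ has an infinite branch, this graph has a path indexed by $\ZZ$. Otherwise it has no path indexed by $\NN$. After numbering the vertices, the edges form a computably enumerable relation $D \subseteq \NN^2$.

By the universality of counter machines~\cite{Minsky}, we can compute a nondeterministic program with counters $C_0, \ldots, C_r$, using increments, decrements and zero tests, with the following property. Started with $C_1 = i$ and all other counters zero, it can stop with $C_0 = j$ if and only if $(i,j) \in D$.

Add a control state $q_0$, from which the machine performs the following \emph{round}:
\begin{enumerate}
\item reset $C_1, \ldots, C_r$ to zero;
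\item repeatedly decrement $C_0$ and increment $C_1$, until $C_0$ passes a zero test;
\item reset $C_0$, run the program, and return to $q_0$ when it stops.
\end{enumerate}

We represent a counter by a tuple $y \in R^n$. Its \emph{value}, an element of $\NN \cup \{\infty\}$, is the number of leading ones in $\kappa(y)$. The instructions become the following Diophantine conditions on the old tuple $y$ and the new tuple $y'$:
\[
\begin{array}{llll}
\text{increment:} & P_1(y,y'), \qquad & \text{zero test:} & y' = y \text{ and } \exists x\, P_0(x,y),\\
\text{decrement:} & P_1(y',y), \qquad & \text{reset:} & \exists x\, P_0(x,y').
\end{array}
\]
Counters not mentioned in an instruction keep their tuples. By~\eqref{eq:content}, these conditions act correctly on values.

Finally, we add a tuple $\tau$ for the timer. If the new control state is $q_0$, we require $\tau' \in I$. Otherwise we require $U(\tau, \tau')$. This defines a relation $E_{\mathcal{S}}$, Diophantine over $A$ and computable from $\mathcal{S}$.

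\paragraph{Path of $E_{\mathcal{S}}$ $\implies$ branch of $\mathcal{S}$.}
Take a path indexed by $M$. By (T3), the state $q_0$ occurs in it. By (T2), every occurrence is followed by a later one. So the path contains an infinite sequence of consecutive complete rounds. In each of them the loop in step~2 terminates, so the initial value $i$ of $C_0$ is finite. The final value $j$ then satisfies $(i,j) \in D$. Thus $D$ has a path indexed by $\NN$, and $\mathcal{S}$ has an infinite branch.

\paragraph{Branch of $\mathcal{S}$ $\implies$ path of $E_{\mathcal{S}}$.}
Take a path of $D$ indexed by $M$, and choose a complete round for each of its edges. For each round, choose a map $s$ as in (S2), with $N$ larger than all counter values in that round. After a counter is reset, represent its value $j$ by $s(1^j 0)$. Before its reset, $C_0$ is only decremented and tested, so it can keep using the map from the preceding round. (For $M = \NN$, the first round uses its own map from the start.) For the timer, use in each round a sufficiently long path given by (T1). Concatenating the rounds gives a path of $E_{\mathcal{S}}$ indexed by $M$.
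\end{proof}

\subsection{Characters and polynomial patterns}

The next proposition provides the hypothesis of Lemma~\ref{lem:pair}. Its proof is a dichotomy. A character that changes value often along long arithmetic progressions is handled by Fact~\ref{fact:PSZ}. A character that does not is shown to be continuous. Much deeper theorems on sign changes of multiplicative functions are known over $\ZZ$~\cite{MR}. An elementary argument suffices here because the difference of the progression is allowed to vary.

\begin{proposition}\label{prop:character}
Let $K$ be a number field or $\FF_q(t)$, and let $\chi \colon K^\times \to \Gamma$ be a nontrivial homomorphism to a finite group. There are distinct $\alpha_0, \alpha_1 \in \Gamma$ with the following property. For every pattern $\mathcal{P}$, there are $b \in K$ and $\lambda, \varepsilon \in K^\times$ such that
\[
b + \lambda(d + P(\varepsilon)) \in \chi^{-1}(\alpha_d) \qquad \text{for all } d \in \{0,1\} \text{ and } P \in \mathcal{P}.
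\]
\end{proposition}

We fix notation that covers both cases.
\begin{itemize}
\item If $K$ is a number field, let $Z = \ZZ$, let $\mathcal{O}$ be the ring of integers, and let $V = K \otimes_\QQ \RR$. A basis of $\mathcal{O}$ identifies $V$ with $\RR^n$. Let $\|\cdot\|$ be the maximum norm and $Q = [0,1)^n$.
\item If $K = \FF_q(t)$, let $Z = \mathcal{O} = \FF_q[t]$, $V = \FF_q((t^{-1}))$ and $n = 1$. Let $\|\cdot\|$ be the absolute value with $\|t\| = q$, and $Q = t^{-1}\FF_q[[t^{-1}]]$.
\end{itemize}
In both cases $V$ is a locally compact ring containing $K$. We normalize its Haar measure by $\vol Q = 1$.

A \emph{denominator} is a positive integer or a monic polynomial, respectively. For a denominator $m$, put $Q_m = Q \cap m^{-1}\mathcal{O}$, so that $|Q_m| = |\mathcal{O}/m\mathcal{O}|$. The sets $x + m^{-1}Q$ with $x \in Q_m$ partition $Q$, and we call them the \emph{$m$-cells}. If $W \subseteq Q$ has boundary of measure zero, then
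\begin{equation}\label{eq:equi}
|W \cap Q_m| \,/\, |Q_m| \to \vol W \qquad \text{as } |Q_m| \to \infty.
\end{equation}

Let $\chi(0)$ be a new symbol $*$. For $x \in K$ and $\lambda \in K^\times$, put
\[
J(x,\lambda) = \{ j \in Z \mid \chi(x + j\lambda) \neq \chi(x + (j+1)\lambda) \}.
\]

\begin{lemma}\label{lem:continuous}
Suppose that for every $\delta > 0$ there is $\ell$ such that $|J(x,\lambda) \cap I_\ell| \leqslant \delta |I_\ell|$ for all $x \in K$ and $\lambda \in K^\times$. Then there is a neighborhood $\Omega$ of $1$ in $V$ such that $\chi = 1$ on $K \cap \Omega$.
\end{lemma}

\begin{proof}
\emph{Step 1. For every $\delta > 0$ there is $\eta > 0$ such that, for every denominator $m$ and every $\lambda \in m^{-1}\mathcal{O}$ with $\|\lambda\| \leqslant \eta$,}
\[
|\{x \in Q_m \mid \chi(x) \neq \chi(x + \lambda)\}| \leqslant \delta |Q_m|.
\]
We may assume $\lambda \neq 0$. Choose $\ell$ as in the hypothesis for $\delta/2$, and let $Y = \{x \in K \mid \chi(x) \neq \chi(x+\lambda)\}$. Then
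\[
\sum_{j \in I_\ell} |Y \cap (Q_m + j\lambda)| = \sum_{x \in Q_m} |J(x,\lambda) \cap I_\ell| \leqslant \frac{\delta}{2} |I_\ell|\, |Q_m|.
\]
Hence $|Y \cap (Q_m + j\lambda)| \leqslant \frac{\delta}{2}|Q_m|$ for some $j \in I_\ell$.

For every $v \in m^{-1}\mathcal{O}$, we have $|Q_m \smallsetminus (Q_m + v)| \leqslant n \|v\|\, |Q_m|$. In the number field case, this follows by counting along each coordinate. In the function field case, the left side is zero when $\|v\| < 1$. It therefore suffices to choose $\eta$ so small that $n\|j\lambda\| \leqslant \delta/2$ whenever $j \in I_\ell$ and $\|\lambda\| \leqslant \eta$.

\medskip
\emph{Step 2. For every $\delta > 0$ there is a denominator $u$ with the following property. For every denominator $m$ divisible by $u$, some function $g \colon Q \to \Gamma \cup \{*\}$ is constant on the $u$-cells and agrees with $\chi$ at all but at most $\delta |Q_m|$ points of $Q_m$.}

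Take $\eta$ from Step~1 for $2^{-n}\delta$, and choose $u$ so that the $u$-cells have diameter at most $\eta$. All $u$-cells contain the same number $\nu$ of points of $Q_m$. The difference of two such points lying in a common cell takes at most $2^n \nu$ values in total. By Step~1, at most $\nu\delta|Q_m|$ ordered pairs of points of $Q_m$ lie in a common cell and have different values of $\chi$. On each cell, let $g$ be a most frequent value of $\chi$ on its $\nu$ points. Then $g$ and $\chi$ differ at no more than $\delta|Q_m|$ points.

\medskip
\emph{Step 3. Conclusion.}
Take $u$ from Step~2 for $\delta = 1/20$. For $\gamma \in V$, let $W_\gamma$ be the set of $x \in Q$ such that $x$ and $\gamma x$ lie in the same $u$-cell. The boundaries of the cells have measure zero, so $\vol W_\gamma \to 1$ as $\gamma \to 1$. Choose a neighborhood $\Omega$ of $1$ consisting of units $\gamma$ such that $\vol W_\gamma \geqslant 1/2$ and multiplication by $\gamma^{-1}$ increases volumes by a factor of at most $2$.

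Suppose that $\gamma \in K \cap \Omega$ and $\chi(\gamma) \neq 1$. Choose a denominator $e$ with $e\gamma \in \mathcal{O}$, and put $r = |\mathcal{O}/e\mathcal{O}|$. Take $u'$ from Step~2 for $\delta' = 1/(20r)$.

For every denominator $m$ divisible by $uu'e$, Step~2 gives a function $g$ for $(\delta, u)$ and a function $g'$ for $(\delta', u')$. There are only finitely many possible pairs $(g,g')$, so one pair works for infinitely many $m$. From now on $m$ runs over these. By~\eqref{eq:equi},
\begin{equation}\label{eq:close}
\vol\{x \in Q \mid g(x) \neq g'(x)\} \leqslant \delta + \delta' \leqslant 1/10.
\end{equation}

Let $W' = \{x \in W_\gamma \mid g'(x) = g'(\gamma x)\}$. This set is a finite union of polyhedral sets in the number field case and is open and closed in the function field case, so~\eqref{eq:equi} applies to it. Let $x$ be a nonzero point of $W' \cap Q_{m/e}$. Then both $x$ and $\gamma x$ lie in $Q_m$, and $\chi(\gamma x) = \chi(\gamma)\chi(x) \neq \chi(x)$. So $g'$ differs from $\chi$ at $x$ or at $\gamma x$. Consequently,
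\[
|W' \cap Q_{m/e}| \leqslant 1 + 2\delta' |Q_m| = 1 + 2r\delta' |Q_{m/e}|.
\]
Passing to the limit gives $\vol W' \leqslant 2r\delta' = 1/10$.

If $x \in W_\gamma \smallsetminus W'$, then $g(x) = g(\gamma x)$ and $g'(x) \neq g'(\gamma x)$. So $g$ and $g'$ differ at $x$ or at $\gamma x$. By~\eqref{eq:close} and the choice of $\Omega$, these $x$ form a set of volume at most $1/10 + 2/10$. Altogether $\vol W_\gamma \leqslant 4/10$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:character}]
Suppose first that the hypothesis of Lemma~\ref{lem:continuous} holds. Choose $b_0, b_1 \in K^\times$ with $\chi(b_0) \neq \chi(b_1)$, and put $\alpha_d = \chi(b_d)$, $b = b_0$ and $\lambda = b_1 - b_0$. Then
\[
b + \lambda(d + P(\varepsilon)) = b_d \bigl(1 + \lambda b_d^{-1} P(\varepsilon)\bigr).
\]
Take $\varepsilon = 1/m$ for a sufficiently large denominator $m$. The last factor then lies in $\Omega$ for all $d$ and all $P \in \mathcal{P}$, as required.

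Now suppose that the hypothesis fails. Then there is $\delta > 0$ such that, for every $\ell$, some $x_\ell$ and $\lambda_\ell$ satisfy $|J(x_\ell,\lambda_\ell) \cap I_\ell| > \delta |I_\ell|$. At most two elements of $J(x_\ell,\lambda_\ell)$ involve the value $*$. By the pigeonhole principle, there are $\delta' > 0$ and distinct $\alpha_0, \alpha_1 \in \Gamma$ such that
\[
S_\ell = \{ j \in I_\ell \mid \chi(x_\ell + (j+d)\lambda_\ell) = \alpha_d \text{ for } d = 0,1 \}
\]
has at least $\delta'|I_\ell|$ elements for infinitely many $\ell$.

Given a pattern $\mathcal{P}$, Fact~\ref{fact:PSZ} provides such an $\ell$, together with $j \in Z$ and $\varepsilon \in Z \smallsetminus \{0\}$, for which $j + P(\varepsilon) \in S_\ell$ for all $P \in \mathcal{P}$. Take $b = x_\ell + j\lambda_\ell$ and $\lambda = \lambda_\ell$.
\end{proof}

\subsection{Existence of stacks}

\begin{lemma}\label{lem:kummer}
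Let $k$ be a field, $B$ a finite product of finite extensions of $k$, and $p$ a prime. Let $K \subseteq B$ be a subring isomorphic to a number field or to $\FF_q(t)$. If some element of $K^\times$ is not a $p$th power in $B$, then there is a stack defined by equations over $B$ with coefficients in $K$.
\end{lemma}

\begin{proof}
The natural map $\chi \colon K^\times \to B^\times / B^{\times p}$ is nontrivial. Let $\varphi$ be the $p$th power map of $B^\times$, and let $T$ be as in Lemma~\ref{lem:group}. The kernel of $\varphi$ is finite, so $T$ has finite image in $B^\times/B^{\times p}$.

If $\chi$ has infinite image, some $c \in K^\times$ lies outside $T \cdot B^{\times p}$, and Lemma~\ref{lem:group}(a) applies. If $\chi$ has finite image, take $\alpha_0, \alpha_1$ from Proposition~\ref{prop:character} and choose $c_d \in K^\times$ with $\chi(c_d) = \alpha_d$. Then Lemma~\ref{lem:pair} applies to $D_d = c_d B^{\times p}$.
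\end{proof}

\begin{proposition}\label{prop:existence}
If $R$ is neither a finite field nor an algebraically closed field, then $R$ has a stack over some finitely generated subring.
\end{proposition}

\begin{proof}
If $R$ is not a field, choose a nonzero non-unit $\pi$. Apply Lemma~\ref{lem:group}(a) to the additive group, with $\varphi(x) = \pi x$ and $c = 1$. If $R$ is an imperfect field of characteristic $p$, apply it with $\varphi(x) = x^p$ and any $c \notin R^p$. In both cases $T = 0$.

Now let $R = k$ be an infinite perfect field that is not algebraically closed. Choose a nontrivial finite Galois extension of $k$ and an element of prime order $p$ in its Galois group. The fixed field $L$ of this element has a cyclic extension of degree $p$. If $p \neq \operatorname{char} k$, we adjoin the $p$th roots of unity to $L$. This has degree less than $p$, so $L$ still has a cyclic extension of degree $p$.

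\paragraph{The case $p = \operatorname{char} k$.}
By Artin--Schreier theory, $\varphi(x) = x^p - x$ is not surjective on $L$. If $L \neq \varphi(L) + T$, we use Lemma~\ref{lem:group}(a). Otherwise, Lemma~\ref{lem:group}(b) shows that $L/\varphi(L) \cong \FF_p^s$ for some finite $s \geqslant 1$. Choose $c \notin \varphi(L)$ and put $D_d = dc + \varphi(L)$.

We verify~\eqref{eq:pair} with $b = 0$ and $\lambda = c$. If $N \geqslant 1$ bounds the degrees in the pattern, it suffices to find $\varepsilon \neq 0$ with $c\varepsilon^j \in \varphi(L)$ for $1 \leqslant j \leqslant N$. Since $L$ is infinite, it contains an $\FF_p$-subspace of finite dimension greater than $sN^2$. In coordinates on this subspace, our conditions are $sN$ homogeneous equations over $\FF_p$, of positive degrees at most $N$. They have a nonzero solution by the Chevalley--Warning theorem. So Lemma~\ref{lem:pair} applies.

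\paragraph{The case $p \neq \operatorname{char} k$.}
By Kummer theory, $L^\times \neq L^{\times p}$. Let $T$ be the group of roots of unity of $p$-power order in $L$. If $L^\times \neq T \cdot L^{\times p}$, we use Lemma~\ref{lem:group}(a). Otherwise, some root of unity $\zeta \in L$ is not a $p$th power in $L$.

In characteristic zero, apply Lemma~\ref{lem:kummer} with $B = L$ and $K = \QQ(\zeta)$. In positive characteristic, let $\FF_q$ be the field generated by $\zeta$. If $L$ contains a transcendental element $t$, apply Lemma~\ref{lem:kummer} with $K = \FF_q(t)$.

It remains to treat an infinite algebraic extension $L$ of $\FF_q$. Put $D_d = \zeta^d L^{\times p}$, $b = 1$ and $\lambda = \zeta - 1$. Given a pattern $\mathcal{P}$, consider the affine curve over $\FF_q$ with coordinates $\varepsilon$ and $z_{d,P}$ defined by
\[
z_{d,P}^{\,p} = 1 + \lambda \zeta^{-d} P(\varepsilon) \qquad (d \in \{0,1\},\ P \in \mathcal{P}).
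\]
It is finite over the $\varepsilon$-line and \'etale over it at the rational point where $\varepsilon = 0$ and all $z_{d,P} = 1$. The component through this smooth rational point is a geometrically irreducible curve over $\FF_q$. The field $L$ contains arbitrarily large finite extensions of $\FF_q$, so by the Lang--Weil estimate~\cite{LW} this curve has infinitely many $L$-points.

Only finitely many of these points have a zero coordinate. At any other one,
\[
b + \lambda(d + P(\varepsilon)) = \zeta^d + \lambda P(\varepsilon) = \zeta^d z_{d,P}^{\,p} \in D_d.
\]
So Lemma~\ref{lem:pair} applies.

\medskip
In every case, the stack is defined over $L$ using finitely many coefficients. A basis of $L$ over $k$ turns it into a stack in $k$ over a finitely generated subring.
\end{proof}

\begin{proposition}\label{prop:existenceZ}
A field $k$ of characteristic zero that does not contain $\overline{\QQ}$ has a stack over $\ZZ$.
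\end{proposition}

\begin{proof}
We work in an algebraic closure of $k$. Choose a finite Galois extension $N$ of $\QQ$ with $N \not\subseteq k$, and a prime $p$ dividing $[kN:k]$. After enlarging $N$, we may assume that it contains the group $\mu_p$ of $p$th roots of unity.

Let $g \in \Gal(kN/k)$ have order $p$. Its restriction to $N$ also has order $p$, and it fixes $\mu_p$ pointwise because $p \nmid p-1$. Let $K$ be its fixed field in $N$. By Kummer theory, $N = K(\gamma)$ with $c := \gamma^p \in K^\times$ and $g(\gamma) \neq \gamma$. The compositum $kK$ contains $\mu_p$ and is fixed pointwise by $g$, so $c$ is not a $p$th power in $kK$.

The algebra $B = k \otimes_\QQ K$ is a finite product of finite extensions of $k$, and it maps onto $kK$. Hence $c$ is not a $p$th power in $B$, and Lemma~\ref{lem:kummer} gives a stack with coefficients in $K$. Use a basis of $K$ over $\QQ$ as a basis of $B$ over $k$. The structure constants of $B$ and the coordinates of all elements of $K$ are then rational. Clearing denominators gives a stack in $k$ over $\ZZ$.
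\end{proof}

\subsection{Proofs of Theorems~\ref{thm:main}, \ref{thm:integers} and~\ref{thm:dichotomy} and of Corollary~\ref{cor:examples}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $R$ is finite, a system corresponds to a relation on a finite set. A path with as many steps as this set has elements contains a cycle, which gives a periodic solution. So (b) and (c) hold.

If $R$ is an algebraically closed field, (c) is part of Fact~\ref{fact:OPS}. The existence of a partial solution of a given length is an ideal membership problem over the finitely generated field $\operatorname{Frac}(A)$. This is decidable, so (b) holds too.

In all other cases, Proposition~\ref{prop:existence} gives a stack over some finitely generated subring $A$. By Proposition~\ref{prop:compact}, (c) fails. Condition (b) fails by Proposition~\ref{prop:compact} if $R^M$ is compact over $A$, and by Proposition~\ref{prop:noncompact} if it is not.
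\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:integers}]
Suppose that $\overline{\QQ} \subseteq k$. By Fact~\ref{fact:OPS}, a system over $\ZZ$ has a solution in $k^M$ if and only if it has one in $\overline{\QQ}^M$, and this is decidable. If $\overline{\QQ} \not\subseteq k$, combine Proposition~\ref{prop:existenceZ} with Propositions~\ref{prop:compact} and~\ref{prop:noncompact}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
Take $A_0$ from Proposition~\ref{prop:existence} or Proposition~\ref{prop:existenceZ}. A stack over $A_0$ is a stack over every larger subring, so Proposition~\ref{prop:noncompact} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
(a) The field $k$ has a stack over $\ZZ$ by Proposition~\ref{prop:existenceZ}. As in~\cite{PSW}, consider the system
\[
\sigma(X) = X - 1, \qquad X = Y_1^2 + Y_2^2 + Y_3^2 + Y_4^2.
\]
It has partial solutions of all lengths by Lagrange's theorem, and it has no real solution. So Proposition~\ref{prop:noncompact} applies.

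(b) Let $v$ be the valuation and let $\pi$ be the generator of $A$, so that $v(\pi) = 1$. Since $\pi$ is not a square times a root of unity, Lemma~\ref{lem:group}(a) gives the stack $y = \pi^d x^2$ on $k^\times$. Consider the system
\[
X = \pi\, \sigma(X)^3, \qquad XY = 1.
\]
Working backwards from the value $1$ gives partial solutions of all lengths. A solution would satisfy $2v(x_0) + 1 = 3^i (2v(x_i) + 1)$ for all $i \in \NN$, which is impossible. So Proposition~\ref{prop:noncompact} applies again.

Finally, for each of the five listed fields, a tuple of sequences can be coded by a function $\NN \to \NN$ in such a way that being a solution is an arithmetical condition. Hence the problem belongs to $\Sigma^1_1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BL} V.~Bergelson and A.~Leibman. Polynomial extensions of van der Waerden's and Szemer\'edi's theorems. \emph{J. Amer. Math. Soc.}, 9:725--753, 1996.

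\bibitem{BLM} V.~Bergelson, A.~Leibman, and R.~McCutcheon. Polynomial Szemer\'edi theorems for countable modules over integral domains and finite fields. \emph{J. Anal. Math.}, 95:243--296, 2005.

\bibitem{BBKPT} V.~Blondel, O.~Bournez, P.~Koiran, C.~Papadimitriou, and J.~Tsitsiklis. Deciding stability and mortality of piecewise affine dynamical systems. \emph{Theoret. Comput. Sci.}, 255:687--696, 2001.

\bibitem{Harel} D.~Harel. Effective transformations on infinite trees, with applications to high undecidability, dominoes, and fairness. \emph{J. ACM}, 33:224--248, 1986.

\bibitem{Hooper} P.~K. Hooper. The undecidability of the Turing machine immortality problem. \emph{J. Symbolic Logic}, 31:219--234, 1966.

\bibitem{HrPo} E.~Hrushovski and F.~Point. On von Neumann regular rings with an automorphism. \emph{J. Algebra}, 315:76--120, 2007.

\bibitem{JTWY} W.~Johnson, C.-M. Tran, E.~Walsberg, and J.~Ye. The \'etale-open topology and the stable fields conjecture. \emph{J. Eur. Math. Soc.}, 26:4033--4070, 2024.

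\bibitem{LW} S.~Lang and A.~Weil. Number of points of varieties in finite fields. \emph{Amer. J. Math.}, 76:819--827, 1954.

\bibitem{Mac} A.~Macintyre. On $\omega_1$-categorical theories of fields. \emph{Fund. Math.}, 71:1--25, 1971.

\bibitem{MR} K.~Matom\"aki and M.~Radziwi\l\l. Multiplicative functions in short intervals. \emph{Ann. of Math.}, 183:1015--1056, 2016.

\bibitem{Minsky} M.~Minsky. \emph{Computation: Finite and Infinite Machines}. Prentice-Hall, 1967.

\bibitem{Moore} C.~Moore. Unpredictability and undecidability in dynamical systems. \emph{Phys. Rev. Lett.}, 64:2354--2357, 1990.

\bibitem{OPS} A.~Ovchinnikov, G.~Pogudin, and T.~Scanlon. Effective difference elimination and Nullstellensatz. \emph{J. Eur. Math. Soc.}, 22:2419--2452, 2020. arXiv:1712.01412.

\bibitem{PSW} G.~Pogudin, T.~Scanlon, and M.~Wibmer. Solving difference equations in sequences: Universality and undecidability. arXiv:1909.03239.

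\bibitem{Rogers} H.~Rogers, Jr. \emph{Theory of Recursive Functions and Effective Computability}. McGraw-Hill, 1967.

\end{thebibliography}

\end{document}
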